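\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zwh}{\widehat Z}
\newcommand{\Eb}{\overline E}
\newcommand{\db}{\overline\partial}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
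\newtheorem{defin}[thm]{Definition}

\title[Collapsing and Mirror Symmetry]{Collapsing and Mirror Symmetry for Generalized Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T-duality applies to a generalized complex structure only when the structure is exactly invariant under a local torus action. We show that exact invariance is a consequence of collapse. If a closed generalized complex manifold has bounded geometry, bounded diameter and small volume, then a $B$-field transform of it is invariant under a nilpotent Killing structure of positive rank, and invariant tensors compute its cohomology and its deformations. The type is arbitrary and may jump, and three-form flux is allowed. In particular a simply connected complex manifold which is collapsed in this sense has a holomorphic torus action. For dual torus bundles near the large complex structure limit, we deduce that the semi-flat mirror correspondence extends to a $C^1$-open set of all generalized complex structures. The extension is an involution up to isotopy, and it identifies Hodge numbers, periods and Kuranishi spaces. We also confirm Ben-Bassat's conjecture that compact generalized Calabi-Yau manifolds are Liouville.
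\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Generalized complex structures \cite{Hi,Gua} include both complex and symplectic structures, so they are a natural setting for mirror symmetry. Following the proposal of Strominger, Yau and Zaslow \cite{SYZ}, Ben-Bassat \cite{BB} set out to construct a mirror involution on part of their moduli space. He obtained one for semi-flat structures on dual torus bundles, and Cavalcanti and Gualtieri \cite{CG} extended it to invariant structures with flux. Both constructions assume that the structure is constant along the torus fibers. They leave open whether a nearby structure has a mirror, and whether the two sides have the same deformations and Hodge numbers once non-invariant tensors are counted.

In the metric form of the proposal \cite{KS,GW}, the hypothesis is collapse and no symmetry is assumed. The theory of Cheeger, Fukaya and Gromov \cite{CFG} attaches to a collapsed manifold a sheaf of nilpotent Lie algebras of vector fields. These are symmetries of a nearby metric, but only approximate symmetries of the given data. One can average a generalized complex structure to make it invariant, but the result need not be integrable, still less equivalent to the original. Our main result is that the sheaf can instead be moved so that it preserves the given structure.

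\begin{thm}[Theorem \ref{thm:collapse}]\label{thm:A}
For all $n$ and $A$ there is a number $v_0>0$ with the following property. Let $\cJ$ be an $H$-twisted generalized complex structure on a closed connected manifold $X$ of dimension $2n$. Suppose that for some Riemannian metric
\begin{equation}\label{e:bounds}
|\Rm|,\quad |\cJ|,\quad |\nabla\cJ|,\quad |H|,\quad \diam X\quad\le\quad A,
\end{equation}
and $\vol X\le v_0$. Then a $B$-field transform of $(\cJ,H)$ is invariant under a nilpotent Killing structure of positive rank. Its deformation complex and its generalized Dolbeault complex are quasi-isomorphic to their invariant subcomplexes.
\end{thm}

The metric need not be compatible with $\cJ$, and the collapsed limit may be singular. To our knowledge the theorem is new even for complex manifolds, where \eqref{e:bounds} holds for Hermitian metrics of bounded curvature, torsion and diameter.

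\begin{cor}[Corollaries \ref{cor:complex} and \ref{cor:flat}]
A simply connected complex manifold satisfying these hypotheses has an effective holomorphic action of a compact torus of positive dimension. A generalized complex manifold satisfying \eqref{e:bounds} and of sufficiently small diameter is a $B$-field transform of an infranilmanifold with a left-invariant structure.
\end{cor}

Now let $Z$ and $\Zwh$ be dual torus bundles over a closed base. In Section \ref{s:mirror} we define the set $\cU(Z;A,\eps)$ of all generalized complex structures on $Z$ whose geometry is bounded by $A$ when the fibers have size $\eps$. This set is open in the $C^1$ topology. For $A$ large it contains any given semi-flat structure, rescaled towards the large complex structure limit.

\begin{thm}[Theorem \ref{thm:mirror}]\label{thm:B}
For every $A$ there is an $A'$ such that, for all small $\eps$, the semi-flat mirror correspondence extends to a map
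\[
\fm:\cU(Z;A,\eps)\longrightarrow\cU(\Zwh;A',\eps).
\]
It preserves isotopies, and $\fm\fm\cJ$ is isotopic to $\cJ$. The differential Gerstenhaber algebras governing all deformations of $\cJ$ and $\fm\cJ$ are quasi-isomorphic. If the fibers are oriented, the Fourier transform identifies their generalized Dolbeault cohomologies and, in the Calabi-Yau case, their periods.
\end{thm}

Periods are well defined because a closed pure spinor on a closed connected manifold is unique up to a constant. This was conjectured in \cite[\S9]{BB}, and it has a short proof (Proposition \ref{prop:liouville}).

The proof of Theorem \ref{thm:A} starts from the fact that, on a collapsed manifold, an elliptic operator is invertible on tensors of average zero. Integrability becomes an elliptic equation only after a gauge is fixed, and the gauge cannot be fixed uniformly in the usual way, because there may be small eigenvalues on invariant tensors. We therefore fix only the non-invariant part of the gauge, relative to an invariant structure which need not be integrable. The non-invariant part of $\cJ$ then solves a homogeneous elliptic system and must vanish.

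Several ingredients come from earlier work. The spectral gap for linear operators, and the use of the frame bundle to prove it, are found in Lott \cite{Lo}, building on Fukaya \cite{F1}. Our gauge condition adapts those of Kuranishi \cite{Ku} and Gualtieri \cite{Gua}. The idea that non-zero Fourier modes are negligible in the absence of singular fibers is due to Fukaya \cite{F2}; see also \cite{CLM}, and \cite{Le} for the invariant theory. The closest result to Theorem \ref{thm:A} that we know is that of Huang, Rong and Wang \cite{HRW}. They show that a Calabi-Yau manifold collapsed with bounded curvature and diameter has a Ricci-flat K\"ahler metric with a compatible Killing structure. Collapsing K\"ahler metrics were studied by Ruan \cite{Ru}. For complex nilmanifolds, the invariance of cohomology and of small deformations was studied by algebraic methods in \cite{CF,Rol}.

We do not treat singular SYZ fibers, near which the curvature is unbounded and instanton corrections are expected. The full mirror conjecture for generalized complex manifolds thus remains open. Smallness of $\eps$ cannot be dropped either, as Example \ref{ex:nakamura} shows.

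Section \ref{s:notation} fixes conventions and Section \ref{s:averaging} contains the linear analysis. Sections \ref{s:gauge} and \ref{s:integrability} prove exact invariance, and the remaining sections draw the consequences.

\section{Notation, conventions, and basic definitions}\label{s:notation}

Throughout, $X$ is a closed connected manifold of dimension $m=2n$, and all given data are smooth. We refer to \cite{Gua} for the facts recalled in this section.

\subsection{Generalized complex structures}
The bundle $\bT=T_X\oplus T_X^\vee$ carries the pairing $\langle v+\xi,u+\zeta\rangle=\xi(u)+\zeta(v)$. We identify $\bigwedge^2\bT$ with the skew endomorphisms of $\bT$ by
\[
(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b.
\]
A closed real three-form $H$ defines the bracket
\[
[v+\xi,u+\zeta]_H=[v,u]+\mathcal L_v\zeta-\iota_ud\xi+\iota_u\iota_vH.
\]
Let $\nabla$ be the Levi-Civita connection of a metric $g$, and let $e^j$ be a local orthonormal coframe. Summing over repeated indices, we have
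\begin{equation}\label{e:bracket}
[a,b]_H=\nabla_ab+(e^j\wedge\nabla_ja)\,b+\iota_b\iota_aH,
\end{equation}
where $\nabla_a$ and $\iota_a$ involve only the vector part of $a$. Pointwise norms $|\cdot|$ are the positive definite ones defined by $g$.

A \emph{generalized almost complex structure} is a skew endomorphism $\cJ$ of $\bT$ with $\cJ^2=-1$. It is an \emph{$H$-twisted generalized complex structure} if its $(+i)$-eigenbundle $E$ is closed under the bracket.

A two-form $b$ acts by $e^b(v+\xi)=v+\xi+\iota_vb$. If $\varphi$ is a diffeomorphism, then
\begin{equation}\label{e:action}
(\cJ,H)\longmapsto\bigl(e^b(\varphi^*\cJ)e^{-b},\ \varphi^*H-db\bigr)
\end{equation}
preserves integrability. For $\varphi=\mathrm{id}$ this is a \emph{$B$-field transform}.

When $H=0$, an \emph{isotopy} is a path $\cJ_s$ obtained from a fixed structure by applying \eqref{e:action} with a smooth family $(\varphi_s,d\zeta_s)$. Equivalently, $\dot\cJ_s=[\ad y_s,\cJ_s]$ for a smooth family of sections $y_s$ of $\bT$, where $\ad y=[y,\cdot\,]_0$.

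\subsection{Two elliptic complexes}\label{ss:complexes}
The pairing identifies $\Eb$ with $E^\vee$. The \emph{deformation complex} is the Lie algebroid complex $(\Gamma(\bigwedge^\bullet\Eb),d_E)$. With the wedge product and the Schouten bracket, it is a differential Gerstenhaber algebra which governs the deformations of $\cJ$.

Sections of $\bT$ act on forms by $(v+\xi)\cdot\phi=\iota_v\phi+\xi\wedge\phi$. The canonical line $U^n$ consists of the complex forms annihilated by $E$. The bundles $U^{n-k}=\bigwedge^k\Eb\cdot U^n$ decompose the complex forms, and $d_H=d+H\wedge$ splits as $\partial+\db$, with $\db:\Gamma(U^k)\to\Gamma(U^{k-1})$. This is the \emph{generalized Dolbeault complex}, and we write $H^k_{\db}(X,\cJ)$ for its cohomology.

Both complexes are elliptic, and \eqref{e:action} induces isomorphisms of both. We call $\cJ$ \emph{generalized Calabi-Yau} if $U^n$ has a nowhere vanishing $d_H$-closed section.

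\section{Killing structures and averaging}\label{s:averaging}

Let $F\to X$ be the orthonormal frame bundle of $g$, with its canonical metric. We regard a tensor $u$ also as an equivariant vector-valued function on $F$.

\begin{defin}
A (pure) \emph{Killing structure} on $(X,g)$ is a locally constant sheaf $\fn$ of Lie algebras of Killing fields whose natural lifts to $F$ span the vertical tangent spaces of a fiber bundle $F\to Y$ with connected fibers. Its \emph{rank} is the dimension of these fibers. It has \emph{size at most $\eps$} if any two points of a fiber are joined by a path in $F$ of length at most $\eps$. A tensor is \emph{invariant} if its Lie derivatives along $\fn$ vanish, that is, if it is constant on the fibers of $F\to Y$.
\end{defin}

Until the end of Section \ref{s:cohomology} we assume that
\begin{equation}\label{e:standing}
|\nabla^j\Rm|\le A\quad(0\le j\le3),\qquad \fn\text{ has size at most }\eps.
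\end{equation}
There is no assumption on the diameter or the injectivity radius. Constants $C$, and the meaning of ``$\eps$ is small'', depend only on $m$ and $A$. Constants $C_k$ may depend on an order of differentiation $k$ and on all the given smooth data.

\subsection{Norms}
Choose $r=r(m,A)>0$ so that on the ball of radius $10r$ in each $T_xX$ the metric $\exp_x^*g$ is within a factor $2$ of the Euclidean one. All local estimates are made on these balls, in radially parallel frames.

For $z\in\bR^m$, let $h_z:F\to F$ be parallel transport of a frame along the geodesic whose initial velocity has components $z$ in that frame. Fix $p=2m$ and put
\[
\|u\|_p=\sup_{y\in F}\Bigl(\int_{|z|<r}|u(h_zy)|^p\,dz\Bigr)^{1/p},
\qquad
\|u\|_{k,p}=\sum_{j\le k}\|\nabla^ju\|_p .
\]
By a covering argument, replacing $r$ by a comparable radius gives uniformly equivalent norms. Morrey's inequality gives $\|u\|_\infty\le C\|u\|_{1,p}$. It also gives
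\begin{equation}\label{e:morrey}
|u(y)-u(y')|\le C\ell^{1/2}\|u\|_{1,p}
\end{equation}
whenever $y,y'\in F$ are joined by a path of length $\ell\le r$, since the path lifts to the frame bundle of one of our balls.

\subsection{Averaging}
Let $P$ be the $L^2$-orthogonal projection of functions on $F$ onto functions on $Y$. It is integration along the fibers against a smooth family of probability measures. It commutes with every volume-preserving diffeomorphism of $F$ which permutes the fibers. The maps $h_z$ and the elements of $O(m)$ are of this kind, because they commute with lifted Killing fields. In particular $P$ acts on tensors. We put $Q=1-P$, and we call $u$ \emph{oscillating} if $Pu=0$.

\begin{lem}\label{lem:P}
The operator $P$ projects onto the invariant tensors. It commutes with $\nabla$, and with every linear differential operator with invariant coefficients. It does not increase $\|\cdot\|_p$ or $\|\cdot\|_\infty$. If $\eps\le r$, then
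\begin{equation}\label{e:gap}
\|Qu\|_\infty\le C\eps^{1/2}\|u\|_{1,p}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $(Pu)\circ h_z=P(u\circ h_z)$ at $z=0$ gives $\nabla P=P\nabla$. Invariant coefficients are constant on the fibers, so they pass through $P$. The same identity shows that $z\mapsto(Pu)(h_zy)$ is an average of the functions $z\mapsto u(h_zy')$, and Minkowski's inequality gives the norm bounds. Finally, \eqref{e:gap} is the average of \eqref{e:morrey} over a fiber.
\end{proof}

\subsection{Elliptic operators on oscillating tensors}
We use the interior $L^p$ estimates for elliptic operators with H\"older leading coefficients, in divergence and non-divergence form; see \cite[Chapter 7]{GiM} and \cite[Chapter 9]{GT}. In the next two lemmas, $C$ and the smallness of $\eps$ depend also on $A'$ and on the type of the tensors.

\begin{lem}\label{lem:first}
Let $\Pi$ be a projection of a tensor bundle and $\sigma$ a first order symbol, with $\|\Pi\|_{1,p}+\|\sigma\|_{1,p}\le A'$. Suppose that $|\sigma(\zeta)u|\ge|\zeta||u|/A'$ for real covectors $\zeta$ and for $u$ in the image of $\Pi$. If $\eps$ is small, every oscillating $u$ with $\Pi u=u$ satisfies
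\[
\|u\|_{1,p}\le C\|\sigma(e^j)\Pi\nabla_ju\|_p .
\]
\end{lem}

\begin{proof}
The operator $u\mapsto(\sigma(e^j)\Pi\nabla_ju,\ (1-\Pi)\nabla u)$ has uniformly injective symbol, and its leading coefficients are bounded in $C^{1/2}$. The multiplier theorem and freezing of coefficients give the interior $L^p$ estimate for it. Since $(1-\Pi)\nabla u=(\nabla\Pi)u$, we obtain
\[
\|u\|_{1,p}\le C\bigl(\|\sigma(e^j)\Pi\nabla_ju\|_p+\|u\|_\infty\bigr).
\]
The last term is absorbed by \eqref{e:gap}.
\end{proof}

\begin{lem}\label{lem:second}
Let $Lw=-q^{ij}\nabla^2_{ij}w+a\cdot\nabla w+cw$ have smooth invariant coefficients and scalar principal symbol, with
\[
q(\zeta,\zeta)\ge|\zeta|^2/A',\qquad \|q\|_{1,p}+\|a\|_p+\|c\|_p\le A'.
\]
If $\eps$ is small, then $L$ is bijective on smooth oscillating tensors. For such tensors $w$ the following hold.
\begin{enumerate}[(a)]
\item $\|w\|_{2,p}\le C\|Lw\|_p$.
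\item If $Lw=\sigma(e^j)\nabla_jG$ with $\|\sigma\|_{1,p}\le A'$, then $\|w\|_{1,p}\le C\|G\|_p$.
\item $\|\nabla^{k+2}w\|_p\le C\|\nabla^kLw\|_p+C_k\|w\|_{k+1,p}$, where $C$ is independent of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The interior estimate gives $\|w\|_{2,p}\le C(\|Lw\|_p+\|w\|_{C^1})$. Both $w$ and $\nabla w$ are oscillating, so \eqref{e:gap} absorbs the last term. This proves (a).

For (b), write the equation locally as
\[
-\partial_i(q^{ij}\partial_jw)=\partial_j(\sigma^jG)+S,\qquad
|S|\le\alpha\,(|G|+|\nabla w|+|w|),\qquad\|\alpha\|_p\le C.
\]
On a ball of radius $\lambda$ we have $\|\alpha\|_{L^m}\le C\lambda^{1/2}$. By the H\"older and Sobolev inequalities, the $W^{-1,p}$ norm of $S$ on this ball is at most $C\lambda^{1/2}$ times the $L^p$ norm of $|G|+|\nabla w|+|w|$. Apply the divergence form estimate on these balls, and sum $p$-th powers over a cover of bounded multiplicity. The result is
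\[
\|\nabla w\|_p\le C\|G\|_p+C\lambda^{1/2}\|\nabla w\|_p+C\lambda^{-1}\|w\|_p.
\]
Fix $\lambda$ small and then use \eqref{e:gap}.

For (c), note that $q^{ij}\nabla^2_{ij}\nabla^kw+\nabla^kLw$ involves at most $k+1$ derivatives of $w$. The scalar estimate
\[
\int_{B_r}|\partial^2f|^p\le C\int_{B_{2r}}\bigl(|q^{ij}\partial_i\partial_jf|^p+|f|^p\bigr)
\]
holds for functions with values in any Euclidean space, with a constant independent of its dimension. Indeed, apply it to the inner product of $f$ with a standard Gaussian vector and take expectations. Now put $f=\nabla^kw$.

The operator $\nabla^*\nabla$ is self-adjoint, commutes with $P$, and is injective on oscillating tensors by (a). Hence it is bijective on them. Estimate (a) holds uniformly along the segment from $\nabla^*\nabla$ to $L$. The continuity method and elliptic regularity show that $L$ is bijective.
\end{proof}

The lemma applies to the Hodge Laplacian $\Delta$. For a closed three-form $h$ we put $\beta(h)=d^*\Delta^{-1}Qh$, an oscillating two-form. Since $d$ commutes with $\Delta^{-1}Q$, parts (a) and (b) give
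\begin{equation}\label{e:beta}
d\beta(h)=Qh,\qquad\|\beta(h)\|_{1,p}\le C\|h\|_p,\qquad\|\beta(d\gamma)\|_p\le C\|\gamma\|_p.
\end{equation}

\section{The choice of gauge}\label{s:gauge}

In this section $\cJ$ is a generalized almost complex structure and $H$ is a closed three-form, with
\begin{equation}\label{e:hyp}
\|\cJ\|_{1,p}+\|H\|_p\le A.
\end{equation}
Integrability is not used until Section \ref{s:integrability}.

\subsection{An invariant reference structure}
The endomorphism $P\cJ$ is skew, and it is within $C\eps^{1/2}$ of $\cJ$. For small $\eps$ we can therefore define, by a power series,
\[
\cJ_0=(P\cJ)\bigl(-(P\cJ)^2\bigr)^{-1/2}.
\]
This is an invariant generalized almost complex structure, and
\[
\|\cJ_0\|_{1,p}\le C,\qquad\|\cJ-\cJ_0\|_\infty\le C\eps^{1/2}.
\]
Let $E_0$ be its $(+i)$-eigenbundle. Let $\pi=\frac12(1+i\cJ_0)$ be the projection onto $\Eb_0$, extended multiplicatively to exterior powers.

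If $\cK$ is a generalized almost complex structure near $\cJ_0$, its $(+i)$-eigenbundle is $(1+\mu(\cK))E_0$ for a unique section $\mu(\cK)$ of $\bigwedge^2\Eb_0$. The structure $\cK$ is invariant if and only if $\mu(\cK)$ is. For $a\in\bigwedge^2\bT$ we have
\begin{equation}\label{e:chart}
\mu(e^a\cJ_0e^{-a})=\pi a+O(|a|^2).
\end{equation}

Let $\mathsf e^j$ denote exterior multiplication by $\pi e^j$ on $\bigwedge^\bullet\Eb_0$, and let $(\mathsf e^j)^*$ be its Hermitian adjoint. For a section $s$ of $\bigwedge^\bullet\bT\otimes\bC$ put
\[
Ds=\mathsf e^j\,\pi\nabla_js,\qquad D's=-(\mathsf e^j)^*\,\pi\nabla_js.
\]
These operators have invariant coefficients. The anticommutator of $\mathsf e^i$ and $(\mathsf e^j)^*$ is the Hermitian product of $\pi e^i$ and $\pi e^j$. Hence the symbol of $D+D'$ at a real covector $\zeta$ multiplies lengths in $\bigwedge^\bullet\Eb_0$ by $|\pi\zeta|$. Also $|\pi\zeta|\ge|\zeta|/2$, because $\zeta=\pi\zeta+\overline{\pi\zeta}$.

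For a real section $w$ of $\bT$ put
\[
\Box w=D'Dw+DD'w,\qquad Lw=\Box w+\overline{\Box w},
\]
so that $\Box=\pi L$. The same anticommutation rule shows that $L$ has leading part $-q^{ij}\nabla^2_{ij}$, with $q(\zeta,\zeta)=|\pi\zeta|^2$. Its other coefficients are bounded by $C(1+|\nabla\cJ_0|)$. Thus Lemma \ref{lem:second} applies to $L$. It follows that $\Box$ is a bijection from oscillating real sections of $\bT$ to oscillating sections of $\Eb_0$.

\subsection{The action of oscillating sections}
For $K\ge1$ let $\cB_K$ be the set of smooth oscillating sections $w=v+\xi$ of $\bT$ with $\|w\|_{2,p}\le K$. Put $\eta=K\eps^{1/2}$ and suppose that $\eta$ is small. In this subsection the constants $C$ do not depend on $K$. By \eqref{e:gap}, $\|w\|_{C^1}\le C\eta$ on $\cB_K$.

The map $\varphi_v(x)=\exp_xv(x)$ has differential close to parallel transport. It is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. Its lifts to our balls are $C^1$-close to the inclusion, so composition with $\varphi_v$ increases $\|\cdot\|_p$ by at most a factor $C$. Define
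\[
\beta_v=\beta(\varphi_v^*H),\qquad b_w=\beta_v-d\xi,\qquad
\cJ_w=e^{b_w}(\varphi_v^*\cJ)e^{-b_w}.
\]
By \eqref{e:beta}, the transformed three-form is
\begin{equation}\label{e:Hw}
H_w=\varphi_v^*H-db_w=P\varphi_v^*H.
\end{equation}
It is invariant for every $w$, and $\|H_w\|_p\le C$. Finally put
\[
\rho(w)=\mu(\cJ_w)-Dw.
\]

\begin{lem}\label{lem:rho}
The following estimates hold on $\cB_K$.
\begin{enumerate}[(a)]
\item $\|\cJ_w-\cJ_0\|_\infty\le C\eta$ and $\|\rho(w)\|_{1,p}\le C(1+\eta K)$.
\item $\|\rho(w_1)-\rho(w_2)\|_p\le C\eta\|w_1-w_2\|_{1,p}$.
\item Let $k\ge1$. On a subset of $\cB_K$ which is bounded in $\|\cdot\|_{k+1,p}$,
\[
\|\rho(w)\|_{k,p}\le C_k,\qquad
\|\nabla^{k+1}\rho(w)\|_p\le C\eta\|\nabla^{k+2}w\|_p+C_k.
\]
Here $C$ is independent of $k$, and $C_k$ may depend on the subset.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cJ^v(x)$ be the parallel transport of $\cJ(\varphi_v(x))$ back to $x$ along the geodesic $\exp_x(tv(x))$. After the same transport, $d\varphi_v$ is a smooth function of $x$, $v(x)$ and $\nabla v(x)$, given by the Jacobi equation. It equals $1+\nabla v$ where $v$ vanishes. Hence, pointwise,
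\[
\rho(w)=\Psi(x;\cJ_0,\cJ^v,v,\beta_v,\nabla w)
\]
for a smooth function $\Psi$. By \eqref{e:standing}, the first derivatives of $\Psi$, including the horizontal derivative in $x$, are bounded by $C$. Write $\Psi'$ for the derivative in the last argument. It is Lipschitz in the tensor arguments, with constant $C$.

Suppose that at some point $\cJ^v=\cJ_0$, $v=0$ and $\beta_v=0$. There $\cJ_w$ is the conjugate of $\cJ_0$ by
\[
1+e^j\wedge\nabla_jw+O(|\nabla w|^2),
\]
as in \eqref{e:bracket}. By \eqref{e:chart}, $\mu(\cJ_w)=Dw+O(|\nabla w|^2)$. So $\Psi'$ vanishes at $(x;\cJ_0,\cJ_0,0,0,0)$.

We have $\|\beta_v\|_{1,p}\le C$ by \eqref{e:beta}, and thus $|\beta_v|\le C\eps^{1/2}$. Applying \eqref{e:gap} twice gives $|v|\le CK\eps$. Then \eqref{e:morrey} gives $|\cJ^v-\cJ|\le C(K\eps)^{1/2}\le C\eta$. Altogether
\begin{equation}\label{e:small}
|\cJ^v-\cJ_0|+|v|+|\beta_v|+|\nabla w|\le C\eta,\qquad|\Psi'|\le C\eta.
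\end{equation}
Moreover $|\nabla\cJ^v|\le C(1+|\nabla\cJ|\circ\varphi_v)$, so $\|\cJ^v\|_{1,p}\le C$. The chain rule proves (a).

For (b), let $v_t$ be the segment from $v_1$ to $v_2$. Then
\[
|\partial_t\cJ^{v_t}|\le C|v_1-v_2|\,(1+|\nabla\cJ|\circ\varphi_{v_t}).
\]
Cartan's homotopy formula gives $\varphi_{v_2}^*H-\varphi_{v_1}^*H=d\gamma$, where $|\gamma|$ is at most $C|v_1-v_2|$ times the mean of $|H|\circ\varphi_{v_t}$ over the segment. By \eqref{e:beta} and \eqref{e:gap},
\[
\|\cJ^{v_1}-\cJ^{v_2}\|_p+\|\beta_{v_1}-\beta_{v_2}\|_p\le C\|v_1-v_2\|_\infty
\le C\eps^{1/2}\|w_1-w_2\|_{1,p}.
\]
Together with \eqref{e:small} this proves (b).

For (c), note that $\cJ^v$ is a smooth function of $(x,v)$, and that $\varphi_v^*H$ is a smooth function of $(x,v,\nabla v)$. Since $p>m$, the space $W^{k,p}$ embeds in $C^{k-1}$ and is stable under products and smooth functions. So on the given subset $\varphi_v^*H$ and $\rho(w)$ are bounded in $W^{k,p}$, and $\beta_v$ is bounded in $W^{k+1,p}$.

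Now expand $\nabla^{k+1}\rho(w)$. The only term containing $\nabla^{k+2}w$ is $\Psi'\cdot\nabla^{k+2}w$. Its norm is at most $C\eta\|\nabla^{k+2}w\|_p$, with $C$ independent of $k$. The other terms are bounded in $L^p$, with one exception when $k=1$. This is the term quadratic in $\nabla^2w$, whose norm is at most $C_1K\|w\|_{C^2}$. As $W^{3,p}$ embeds compactly in $C^2$, this is at most $\eta\|\nabla^3w\|_p$ plus a constant.
\end{proof}

\subsection{Solving the gauge equation}

\begin{prop}\label{prop:gauge}
There is a constant $K=K(m,A)$ such that, for small $\eps$, exactly one $w\in\cB_K$ satisfies
\begin{equation}\label{e:gauge}
D'Q\mu(\cJ_w)+DD'w=0.
\end{equation}
If $(\cJ,H)$ depends smoothly on parameters, so does $w$. If $(\cJ,H)$ is invariant, then $w=0$.
\end{prop}

\begin{proof}
We have $Q\mu(\cJ_w)=Dw+Q\rho(w)$. So \eqref{e:gauge} says that $w$ is a fixed point of
\[
T(w)=-\Box^{-1}D'Q\rho(w).
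\]
Parts (a) and (b) of Lemmas \ref{lem:second} and \ref{lem:rho} give a constant $C_*\ge1$, depending only on $m$ and $A$, with
\[
\|Tw\|_{2,p}\le C_*(1+\eta K),\qquad
\|Tw_1-Tw_2\|_{1,p}\le C_*\eta\|w_1-w_2\|_{1,p}.
\]
Take $K=3C_*$, and take $\eps$ so small that $\eta K\le1$. Then $T$ maps $\cB_K$ into $\cB_{2K/3}$ and contracts $\|\cdot\|_{1,p}$ by a factor at most $\frac12$. Hence there is at most one fixed point, and the sequence $w_l=T^l(0)$ is Cauchy in $W^{1,p}$.

We claim that the sequence is bounded in every Sobolev space. It is bounded in $W^{2,p}$. If it is bounded in $W^{k+1,p}$, then part (c) of the two lemmas gives
\[
\|\nabla^{k+2}w_{l+1}\|_p\le C\eta\|\nabla^{k+2}w_l\|_p+C_k.
\]
The constant $C$ does not depend on $k$, so a single smallness condition on $\eps$ makes $C\eta\le\frac12$ for all $k$. The claim follows by induction. Therefore $w_l$ converges in $C^\infty$ to a fixed point.

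Let $(\cJ,H)$ depend smoothly on a parameter $s$. Then $T$ is a smooth function of $(s,w)$ on the open set $\|w\|_{2,p}<K$ in the Banach space of oscillating $W^{k+2,p}$ sections. Let $T'$ be its derivative in $w$ at the fixed point. The linearizations of the estimates above, with interpolation for the intermediate derivatives, give
\[
\|T'\dot w\|_{1,p}\le\tfrac12\|\dot w\|_{1,p},\qquad
\|\nabla^{k+2}T'\dot w\|_p\le\tfrac23\|\nabla^{k+2}\dot w\|_p+C_k\|\dot w\|_{1,p}.
\]
So $T'$ is a contraction for the equivalent norm $\|\nabla^{k+2}\cdot\|_p+6C_k\|\cdot\|_{1,p}$. The implicit function theorem and uniqueness show that $w$ is smooth in $s$ with values in $W^{k+2,p}$, for every $k$.

If $(\cJ,H)$ is invariant, then $\cJ_0=\cJ$ and $\beta(H)=0$, so $T(0)=0$.
\end{proof}

From now on $K$ is fixed, and so $\eta\le C\eps^{1/2}$.

\section{Integrability and invariance}\label{s:integrability}

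We first write the integrability condition relative to $\cJ_0$.

\begin{lem}\label{lem:MC}
Let $\cK$ be a generalized complex structure near $\cJ_0$, twisted by an invariant three-form $H'$. Then $\mu=\mu(\cK)$ satisfies
\begin{equation}\label{e:MC}
D\mu=N(\mu)\cdot\nabla\mu+R(\mu),
\end{equation}
where $N$ and $R$ are polynomials in $\mu$ of degree at most three with invariant coefficients, and $N(0)=0$. The coefficients of $N$ are bounded by $C$. Those of $R$ are bounded by $C(|\nabla\cJ_0|+|H'|)$.
\end{lem}

\begin{proof}
Take $u_1,u_2,u_3$ in the fiber of $E_0$ at a point $x$. Extend them to be parallel at $x$, and apply $1-\pi$. This gives sections of $E_0$ with $\nabla u_i=-(\nabla\pi)u_i$ at $x$. The sections $s_i=(1+\mu)u_i$ lie in an isotropic involutive subbundle. Hence \eqref{e:bracket} gives
\[
0=\langle[s_1,s_2]_{H'},s_3\rangle=\sum_{\mathrm{cyclic}}\langle\nabla_{s_1}s_2,s_3\rangle+H'(s_1,s_2,s_3).
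\]
Expand this at $x$. The terms which contain $\nabla\mu$ and no other factor of $\mu$ add up to
\[
\sum_{\mathrm{cyclic}}\langle e^j,u_1\rangle\langle(\nabla_j\mu)u_2,u_3\rangle=-(D\mu)(u_1,u_2,u_3).
\]
The other terms containing $\nabla\mu$ define $N$. Each remaining term contains exactly one factor $\nabla\pi$ or $H'$, and these terms define $R$. All coefficients are universal expressions in the invariant tensors $\pi$, $\nabla\pi$ and $H'$.
\end{proof}

The constant term $R(0)$ is the Nijenhuis tensor of $\cJ_0$, up to normalization. We will not need it to be small, because it is invariant and is therefore killed by $Q$.

\begin{thm}\label{thm:invariance}
Assume \eqref{e:standing}, and let $\cJ$ be an $H$-twisted generalized complex structure satisfying \eqref{e:hyp}. If $\eps\le\eps_0(m,A)$, there are a diffeomorphism $\varphi$ isotopic to the identity and a two-form $b$ such that
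\[
\cJ'=e^b(\varphi^*\cJ)e^{-b}\qquad\text{and}\qquad H'=\varphi^*H-db
\]
are invariant. They satisfy
\[
\|\cJ'\|_{1,p}+\|H'\|_p\le C,\qquad\|\cJ'-\cJ\|_\infty\le C\eps^{1/2}.
\]
If $H=0$, then $b=-d\xi$ is exact. The data $\varphi$, $b$ and $\xi$ depend smoothly on parameters, and they are trivial if $(\cJ,H)$ is already invariant.
\end{thm}

\begin{proof}
Take $w=v+\xi$ from Proposition \ref{prop:gauge}, and put $\varphi=\varphi_v$ and $b=b_w$. The maps $\varphi_{tv}$ give an isotopy from the identity to $\varphi$. By \eqref{e:Hw} and Lemma \ref{lem:rho}(a), it remains only to prove that $\mu=\mu(\cJ_w)$ is invariant. We know that $|\mu|\le C\eps^{1/2}$ and $\|\mu\|_{1,p}\le C$.

Put $\nu=Q\mu$. The tensor $N(P\mu)\cdot\nabla P\mu+R(P\mu)$ is invariant. We may therefore subtract it from the right side of \eqref{e:MC} before applying $Q$. This gives
\[
D\nu=Q\Bigl(N(\mu)\cdot\nabla\nu+\bigl(N(\mu)-N(P\mu)\bigr)\cdot\nabla P\mu+R(\mu)-R(P\mu)\Bigr).
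\]
The tensors $\nabla P\mu$, $\nabla\cJ_0$ and $H_w$ are bounded in $\|\cdot\|_p$. Hence
\begin{equation}\label{e:Dnu}
\|D\nu\|_p\le C\eps^{1/2}\|\nabla\nu\|_p+C\|\nu\|_\infty\le C\eps^{1/2}\|\nu\|_{1,p}.
\end{equation}

Let $f=D'w$, an oscillating complex function. The gauge equation \eqref{e:gauge} reads $D'\nu+Df=0$. So the oscillating section $f+\nu$ of $\bigwedge^\bullet\Eb_0$ satisfies
\[
(D+D')(f+\nu)=D\nu.
\]
Lemma \ref{lem:first} and \eqref{e:Dnu} now give $\|\nu\|_{1,p}\le C\eps^{1/2}\|\nu\|_{1,p}$. For small $\eps$ this forces $\nu=0$.
\end{proof}

\section{Cohomology and pure spinors}\label{s:cohomology}

\begin{thm}\label{thm:cohomology}
Assume \eqref{e:standing} and \eqref{e:hyp}, and suppose that $(\cJ,H)$ is integrable and invariant. If $\eps$ is small, then for both complexes of \S\ref{ss:complexes} the inclusion of the invariant sections is a quasi-isomorphism.
\end{thm}

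\begin{proof}
Let $\delta$ be either differential, and let $\delta^*$ be its formal adjoint for the Hermitian metric induced by $g$. Both operators commute with $P$. So the complex is the direct sum of its invariant and oscillating parts. By Hodge theory it suffices to show that an oscillating solution of $(\delta+\delta^*)u=0$ vanishes.

The symbol of $\delta$ at $\zeta\ne0$ is exterior or Clifford multiplication by the non-zero isotropic vector $\pi\zeta$. Its kernel equals its image, so $\delta+\delta^*$ has invertible symbol. The inverse is uniformly bounded on unit covectors, since the linear generalized complex structures of norm at most $C$ form a compact set. The terms of order zero in $\delta+\delta^*$ are bounded by $C(|\nabla\cJ|+|H|)$. Lemma \ref{lem:first} and \eqref{e:gap} give
\[
\|u\|_{1,p}\le C\|u\|_\infty\le C\eps^{1/2}\|u\|_{1,p},
\]
and so $u=0$.
\end{proof}

Invariant sections are closed under the wedge product and the Schouten bracket. For the deformation complex, the inclusion is thus a quasi-isomorphism of differential Gerstenhaber algebras.

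\begin{cor}\label{cor:spinor}
Under the same hypotheses, every $d_H$-closed section $\phi$ of the canonical line is invariant.
\end{cor}

\begin{proof}
The section $Q\phi$ of $U^n$ is oscillating and $\db$-closed, hence $\db$-exact. But $U^{n+1}=0$.
\end{proof}

The next statement is the conjecture of \cite[\S9]{BB}. It needs no collapsing hypothesis.

\begin{prop}\label{prop:liouville}
Let $\phi$ be a nowhere vanishing $d_H$-closed section of the canonical line of a closed connected generalized complex manifold. If $d_H(f\phi)=0$, then $f$ is constant.
\end{prop}

\begin{proof}
We have $df\wedge\phi=0$, so every $f^k\phi$ is closed. These sections lie in $H^n_{\db}(X,\cJ)$, which is finite dimensional by ellipticity. Hence $f$ satisfies a non-zero polynomial equation with constant coefficients. It takes finitely many values, and so it is constant.
\end{proof}

The Mukai pairing of $\phi$ with $\overline\phi$ is a non-zero constant multiple of a volume form, so $\phi$ is not $d_H$-exact. A generalized Calabi-Yau structure therefore has a well-defined \emph{period}, the line spanned by $[\phi]$ in $d_H$-cohomology.

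\section{Collapsed generalized complex manifolds}\label{s:collapse}

We use the structure theorem for collapse with bounded curvature and diameter. It is due to Fukaya \cite{F1} and to Cheeger, Fukaya and Gromov \cite[\S\S1--4]{CFG}; see also \cite[\S3]{Ro}. In the following form it is obtained by fixing the smoothing parameter and fibering the frame bundles over their limit.

\begin{thm}[\cite{F1,CFG}]\label{thm:CFG}
Let $(X_l,g_l)$ be closed connected Riemannian $m$-manifolds with uniformly bounded curvature and diameter, whose volumes tend to zero. After passing to a subsequence, there are metrics $g_l'$ and nilpotent Killing structures $\fn_l$ on $(X_l,g_l')$ with the following properties.
\begin{enumerate}[(a)]
\item The metrics $g_l$ and $g_l'$ are uniformly equivalent, and the difference of their Levi-Civita connections is uniformly bounded.
\item For each $j$, the tensor $\nabla^j\Rm$ of $g_l'$ is bounded independently of $l$.
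\item Each $\fn_l$ has positive rank, and the sizes of the $\fn_l$ tend to zero.
\item If the diameters tend to zero, then $\fn_l$ spans $T_{X_l}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:collapse}
There is a number $v_0=v_0(n,A)>0$ such that, if $(X,\cJ,H,g)$ satisfies \eqref{e:bounds} and $\vol X\le v_0$, then a $B$-field transform of $(\cJ,H)$ is invariant under a nilpotent Killing structure of positive rank for some metric on $X$. For both complexes of this transform, the inclusion of the invariant sections is a quasi-isomorphism.
\end{thm}

\begin{proof}
Otherwise there is a sequence of counterexamples whose volumes tend to zero. Apply Theorem \ref{thm:CFG}. By (a) and (b), the conditions \eqref{e:standing} and \eqref{e:hyp} hold for $g_l'$ with a constant independent of $l$. By (c), the size tends to zero. So for large $l$ Theorem \ref{thm:invariance} gives an invariant pair $(\cJ',H')$, and Theorem \ref{thm:cohomology} applies to it.

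Push forward $g_l'$, $\fn_l$ and $(\cJ',H')$ by $\varphi$. The pair becomes the $B$-field transform of $(\cJ,H)$ by $\varphi_*b$. This contradicts the choice of the sequence.
\end{proof}

\begin{cor}\label{cor:complex}
Let $(X,I)$ be a closed connected complex manifold with a metric for which $|\Rm|$, $|I|$, $|\nabla I|$ and the diameter are at most $A$. If the volume is small enough in terms of $n$ and $A$, then the universal cover of $X$ has a non-trivial one-parameter group of biholomorphisms. If $X$ is simply connected, a compact torus of positive dimension acts on it effectively and holomorphically.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:collapse} to $\cJ=I\oplus(-I^\vee)$ and $H=0$. Every $B$-field transform of $\cJ$ has $I$ as its block $T_X\to T_X$, so $I$ is invariant. On the universal cover the sheaf $\fn$ is constant, and its sections are complete because they are Killing fields. If $X$ is simply connected, they form a nilpotent subalgebra of the Lie algebra of a compact isometry group. Such a subalgebra is abelian, and the closure of the group it generates is the required torus.
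\end{proof}

\begin{cor}\label{cor:flat}
Suppose that \eqref{e:bounds} holds and that the diameter is small enough in terms of $n$ and $A$. Then $X$ is an infranilmanifold $\Gamma\backslash G$, in such a way that a $B$-field transform of $(\cJ,H)$ lifts to a left-invariant pair on the nilpotent group $G$.
\end{cor}

\begin{proof}
Argue as in Theorem \ref{thm:collapse}, using also (d). We may then assume that $\fn$ spans $T_X$. It generates a connected nilpotent group $G$ which acts transitively by isometries on the universal cover $\widetilde X$.

An element of the isotropy algebra at a point acts on the tangent space by an endomorphism which is both skew and nilpotent, hence zero. A Killing field which vanishes at a point together with its derivative is zero. So the orbit map $G\to\widetilde X$ is a covering, and therefore a diffeomorphism. The deck group $\Gamma$ normalizes $G$, so it acts by affine isometries. Invariant tensors on $X$ lift to left-invariant tensors on $G$.
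\end{proof}

\section{The mirror involution}\label{s:mirror}

In this section $H=0$. Let $M$ be a closed connected manifold, and let $V$ be a flat real vector bundle on $M$ with a parallel lattice $\Lambda$. The dual torus bundles are
\[
Z=V/\Lambda,\qquad\Zwh=V^\vee/\Lambda^\vee.
\]
We assume that their dimension is even. The setting of \cite{BB} is the case $\operatorname{rank}V=\dim M$.

\subsection{T-duality for invariant tensors}\label{ss:T}
We recall the construction of \cite{BB,CG}. Let $\fn$ be the sheaf of vertical vector fields given by flat sections of $V$. Invariant sections of $\bT_Z$ are the same as sections of $V\oplus T_M\oplus V^\vee\oplus T_M^\vee$ over $M$. Exchanging $V$ and $V^\vee$ gives an isomorphism $\tau$ onto the invariant sections of $\bT_{\Zwh}$, and $\tau$ preserves the pairing.

In a flat frame, write an invariant section as $v+\xi+a$, where $a$ takes values in $V\oplus V^\vee$. The bracket of two such sections is
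\[
[v_1+\xi_1,v_2+\xi_2]_0+\langle da_1,a_2\rangle+v_1(a_2)-v_2(a_1).
\]
So $\tau$ preserves brackets. For an invariant generalized complex structure $\cJ$, it follows that $\tau\cJ\tau^{-1}$ is one on $\Zwh$, and that $\tau$ identifies the invariant parts of the two differential Gerstenhaber algebras.

If $V$ is oriented, the fiberwise Fourier transform is an isomorphism between the invariant forms on $Z$ and on $\Zwh$. Up to signs it commutes with $d$ and intertwines the Clifford actions through $\tau$ \cite[\S\S6, 9]{BB}, \cite[\S\S2, 3]{CG}. It therefore identifies the invariant parts of the generalized Dolbeault complexes.

\subsection{The large complex structure region}
Fix metrics $g_M$ on $M$ and $g_V$ on $V$. Constants may now depend on these choices and on $\Lambda$. Using the flat connection, define metrics on $Z$ and $\Zwh$ by
\[
g_\eps=g_M+\eps^2g_V,\qquad\widehat g_\eps=g_M+\eps^2g_V^{-1}.
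\]
Rescaling the fibers of $V$ shows that the metrics $g_\eps$ are locally isometric to one another. So their curvature bounds do not depend on $\eps$. The sheaf $\fn$ is a Killing structure of size at most $C\eps$. The corresponding space $Y$ is the orthonormal frame bundle of $V\oplus T_M$ over $M$. The same statements hold on $\Zwh$.

Let $\kappa$ act as the identity on tangent vectors and as multiplication by $\eps^2$ on covectors. It preserves the bracket and rescales the pairing. Conjugation by $\kappa$ therefore preserves integrability, invariance and isotopies. It identifies the complexes of \S\ref{ss:complexes} up to constant factors in their differentials, compatibly with $P$. It fixes complex structures and multiplies symplectic forms by $\eps^2$.

\begin{defin}
The set $\cU(Z;A,\eps)$ consists of all generalized complex structures $\cJ$ on $Z$ with $\|\kappa\cJ\kappa^{-1}\|_{1,p}<A$ for the metric $g_\eps$. The set $\cU(\Zwh;A,\eps)$ is defined in the same way using $\widehat g_\eps$.
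\end{defin}

These sets are $C^1$-open, and their definition involves no invariance. The reason for inserting $\kappa$ is that $\kappa\tau\kappa^{-1}$ acts as $\eps^2$ on $V$, as $\eps^{-2}$ on $V^\vee$, and as the identity on $T_M\oplus T_M^\vee$. It is thus an isometry for the norms defined by $g_\eps$ and $\widehat g_\eps$. For an invariant tensor, $\|\cdot\|_{1,p}$ is uniformly equivalent to the $W^{1,p}$ norm on $M$ of its components in adapted orthonormal frames. Hence, for invariant $\cJ$,
\begin{equation}\label{e:taubound}
\cJ\in\cU(Z;A,\eps)\quad\Longrightarrow\quad\tau\cJ\tau^{-1}\in\cU(\Zwh;CA,\eps).
\end{equation}

\begin{thm}\label{thm:mirror}
For every $A$ there are $A'$ and $\eps_0>0$ such that, for $\eps<\eps_0$, there is a map
\[
\fm:\cU(Z;A,\eps)\longrightarrow\cU(\Zwh;A',\eps)
\]
with the following properties. The same holds with $Z$ and $\Zwh$ exchanged.
\begin{enumerate}[(a)]
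\item If $\cJ$ is invariant, in particular if it is semi-flat, then $\fm\cJ=\tau\cJ\tau^{-1}$.
\item The structure $\fm\fm\cJ$ is defined and is isotopic to $\cJ$.
\item The map $\fm$ takes smooth families to smooth families, and isotopies in $\cU(Z;A,\eps)$ to isotopies.
\item The differential Gerstenhaber algebras of $(Z,\cJ)$ and $(\Zwh,\fm\cJ)$ are quasi-isomorphic. In particular their Kuranishi spaces are isomorphic germs.
\item If $V$ is oriented, then $H^k_{\db}(Z,\cJ)\cong H^k_{\db}(\Zwh,\fm\cJ)$ for all $k$. Moreover $\cJ$ is generalized Calabi-Yau if and only if $\fm\cJ$ is, and the Fourier transform takes the period of $\cJ$ to that of $\fm\cJ$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:invariance} to $\kappa\cJ\kappa^{-1}$ and conjugate back. This gives an invariant structure $\cJ'$ which is isotopic to $\cJ$, lies in $\cU(Z;C,\eps)$, and depends smoothly on parameters. Define
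\[
\fm\cJ=\tau\cJ'\tau^{-1}.
\]
By \eqref{e:taubound} it lies in $\cU(\Zwh;A',\eps)$ for some $A'$ independent of $\eps$. Decrease $\eps_0$ so that the construction applies to this set as well.

If $\cJ$ is invariant then $\cJ'=\cJ$, which proves (a). Since $\fm\cJ$ is always invariant, (a) gives $\fm\fm\cJ=\cJ'$, which proves (b).

Let $\cJ_s$ be an isotopy. The transformations of Theorem \ref{thm:invariance} are smooth in $s$, so $\cJ_s'$ is also an isotopy. Thus $\dot\cJ'_s=[\ad y_s,\cJ'_s]$ for a smooth family $y_s$. The operator $y\mapsto[\ad y,\cJ_s']$ has invariant coefficients, and $\dot\cJ_s'$ is invariant. Averaging gives
\[
\dot\cJ'_s=[\ad Py_s,\cJ'_s].
\]
Since $\tau$ preserves brackets of invariant sections, $\fm\cJ_s$ is the isotopy generated by $\tau Py_s$. This proves (c).

The complexes of $\cJ$ and $\cJ'$ are isomorphic. By Theorem \ref{thm:cohomology}, those of $\cJ'$ and of $\fm\cJ$ are quasi-isomorphic to their invariant parts. The invariant parts are identified in \S\ref{ss:T}. This proves the first assertions of (d) and (e). The statement on Kuranishi spaces follows from their invariance under quasi-isomorphism \cite{GoM}.

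Finally, an isotopy preserves the Calabi-Yau property and the period. By Corollary \ref{cor:spinor}, closed sections of the canonical lines of $\cJ'$ and $\fm\cJ$ are invariant. The Fourier transform is pointwise invertible on invariant forms, so it exchanges the nowhere vanishing ones. This completes the proof of (e).
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Semi-flat structures and their neighbors}
Let $\cJ$ be a semi-flat generalized complex structure in the sense of \cite{BB}. It is determined by its restriction
\[
\cM:V\oplus V^\vee\longrightarrow T_M\oplus T_M^\vee,
\]
an isomorphism preserving the pairings. By \cite[\S\S7, 8]{BB}, integrability means that the images of flat sections have vanishing brackets.

Let $\cJ_\eps$ be the semi-flat structure obtained by composing $\cM$ with $v+\xi\mapsto\eps v+\eps^{-1}\xi$. The brackets still vanish, so $\cJ_\eps$ is integrable. For a complex structure this is the usual path to the large complex structure limit. For a symplectic form $\omega$ it is the path $\omega/\eps$.

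On $V\oplus V^\vee$ we have
\[
\kappa\cJ_\eps\kappa^{-1}(a,\alpha)=\cM(\eps a,\eps^{-1}\alpha).
\]
So its components in adapted orthonormal frames do not depend on $\eps$. Hence $\cJ_\eps\in\cU(Z;A,\eps)$ for a fixed $A$. For small $\eps$, Theorem \ref{thm:mirror} assigns a mirror to every generalized complex structure in a $C^1$-neighborhood of $\cJ_\eps$.

\begin{example}
Let $M$ be a closed integral affine manifold and let $V=T_M$. Then $Z$ has a semi-flat complex structure, which need not be K\"ahler, and its mirror is symplectic. The generalized complex deformations of a symplectic manifold are unobstructed and are given by closed complex two-forms \cite{Gua}. So for small $\eps$, the Kuranishi space of $(Z,\cJ_\eps)$ as a generalized complex manifold is smooth of dimension $b_2(\Zwh)$.
\end{example}

\subsection{Failure for large fibers}

\begin{example}\label{ex:nakamura}
The following is a version of Nakamura's manifold \cite{Na}. Let $S\in SL_2(\bZ)$ have an eigenvalue $\lambda>1$. Let $M$ be the quotient of $\bR\times\bR^2/\bZ^2$ by $(x_0,x')\mapsto(x_0+1,Sx')$, and let $V=T_M$ with its standard lattice. The holomorphic coordinates of $(Z,\cJ_\eps)$ are $z=x+i\eps y$, where $y\in\bR^3/\bZ^3$.

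Choose a non-zero linear form $\ell$ with $\ell\circ S=\lambda\ell$. When $\eps=2\pi/\log\lambda$, the holomorphic one-form
\[
\lambda^{-z_0}\,d\ell(z')
\]
descends to $Z$. It is oscillating, and it defines a non-zero class in $H^{1,0}(Z)$.

The mirror is the symplectic manifold $(\Zwh,\omega/\eps)$. Its Dolbeault complexes for different $\eps$ are isomorphic, compatibly with $P$. By Theorem \ref{thm:cohomology}, its cohomology is therefore invariant for every $\eps$. So at $\eps=2\pi/\log\lambda$ the generalized Dolbeault cohomology of $Z$ is strictly larger than that of its semi-flat mirror, and the conclusion of Theorem \ref{thm:mirror}(e) fails.
\end{example}

\begin{thebibliography}{HRW}

\bibitem[BB]{BB} O. Ben-Bassat, \emph{Mirror symmetry and generalized complex manifolds}, arXiv:math/0405303.

\bibitem[CG]{CG} G. R. Cavalcanti and M. Gualtieri, \emph{Generalized complex geometry and T-duality}, arXiv:1106.1747.

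\bibitem[CLM]{CLM} K. Chan, N. C. Leung and Z. N. Ma, \emph{Scattering diagrams from asymptotic analysis on Maurer-Cartan equations}, J. Eur. Math. Soc. 24 (2022).

\bibitem[CFG]{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992), 327--372.

\bibitem[CF]{CF} S. Console and A. Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001).

\bibitem[F1]{F1} K. Fukaya, \emph{A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. 28 (1988).

\bibitem[F2]{F2} K. Fukaya, \emph{Multivalued Morse theory, asymptotic analysis and mirror symmetry}, Proc. Sympos. Pure Math. 73 (2005).

\bibitem[GiM]{GiM} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, 2012.

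\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GoM]{GoM} W. Goldman and J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990).

\bibitem[GW]{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

\bibitem[Gua]{Gua} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011).

\bibitem[Hi]{Hi} N. Hitchin, \emph{Generalized Calabi-Yau manifolds}, Q. J. Math. 54 (2003).

\bibitem[HRW]{HRW} S. Huang, X. Rong and B. Wang, \emph{Collapsing geometry with Ricci curvature bounded below and Ricci flow smoothing}, arXiv:2008.12419.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

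\bibitem[Ku]{Ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

\bibitem[Le]{Le} N. C. Leung, \emph{Mirror symmetry without corrections}, Comm. Anal. Geom. 13 (2005).

\bibitem[Lo]{Lo} J. Lott, \emph{Collapsing and Dirac-type operators}, arXiv:math/0005009.

\bibitem[Na]{Na} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975).

\bibitem[Rol]{Rol} S. Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. London Math. Soc. 79 (2009).

\bibitem[Ro]{Ro} X. Rong, \emph{Collapsed Riemannian manifolds with bounded sectional curvature}, arXiv:math/0304267.

\bibitem[Ru]{Ru} W.-D. Ruan, \emph{On the convergence and collapsing of K\"ahler metrics}, J. Differential Geom. 52 (1999).

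\bibitem[SYZ]{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B 479 (1996).

\end{thebibliography}

\end{document}
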